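\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Univ}{\operatorname{Univ}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\below}{\sqsubset}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

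\begin{document}

\title{Linear orders are not maximal for universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We separate the universality spectrum of linear orders from that of
arithmetic above the continuum, answering a question of Shelah. Relative
to less than a weakly compact cardinal, it is consistent that CH holds and
there is a universal linear order of cardinality $\aleph_2$, while no
completion of Peano arithmetic has a universal model of that cardinality.
The same holds at the successor of any prescribed uncountable regular
cardinal. First, we show in ZFC that a universal model of arithmetic
yields a small tree whose branches represent all sets modulo clubs.
Second, we force a universal linear order. Third, we prove that this
forcing produces no such tree.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

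\noindent \S0\quad Introduction

\smallskip\noindent \S1\quad On models of arithmetic
\begin{quote}
[A universal model in $\kappa^+$ gives a tree of cardinality $\kappa^+$
capturing every subset of $\kappa^+$.]
\end{quote}

\noindent \S2\quad Forests and schemes
\begin{quote}
[We describe small approximations to an embedding of one binary tree into
another. No forcing is used.]
\end{quote}

\noindent \S3\quad The class of linear orders
\begin{quote}
[We define the forcing, prove its amalgamation property and get the
universal order.]
\end{quote}

\noindent \S4\quad On the new branches
\begin{quote}
[No tree from an intermediate model captures a suitable later generic
set.]
\end{quote}

\section{Introduction}

For a complete countable theory $T$, let $\Univ(T)$ be the class of
uncountable cardinals in which $T$ has a model universal for elementary
embeddings. Every uncountable $\lambda=2^{<\lambda}$ belongs to it, so
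theories can be told apart in this way only when GCH fails.

Linear orders have been the benchmark for non-existence. Kojman and Shelah
\cite{KS} proved that there is no universal linear order in a regular
$\lambda$ when $\theta^+<\lambda<2^\theta$ for some regular $\theta$.
Shelah obtained this conclusion from $\mathrm{SOP}_4$ in \cite{Sh500}, and
from the olive property, which the class of groups has, in \cite{Sh1029}.
The oak property gives related results when the singular cardinals
hypothesis fails; see \cite{DS} and \cite{Sh820}. The introduction of
\cite{Sh820} suggests that linear orders are close to maximal for the
problem.

Below the continuum they are not maximal. There may be a universal linear
order in $\aleph_1<2^{\aleph_0}$ by \cite{Sh100}, while a theory with
continuum many types has no universal model there. So the real issue is
what happens above the continuum. Shelah asks in
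\cite[Question 0.2(1)]{Sh1029} whether some theory has a strictly smaller
spectrum there than the linear orders. He also asks, in
\cite[Question 0.3(1)]{Sh1029}, whether a universal linear order can exist
in some $\lambda$ with $2^{\aleph_0}<\lambda<2^{<\lambda}$. We answer both
questions.

\begin{theorem}\label{main}
Assume GCH. Let $\kappa$ be regular and uncountable, and let
$\lambda>\kappa$ be inaccessible. Assume that the Mahlo cardinals are
stationary in $\lambda$ and that $\square_\lambda$ holds. Then there is a
$({<}\kappa)$-closed $\lambda^+$-c.c.\ forcing after which
$\kappa^{<\kappa}=\kappa$, $\lambda=\kappa^+$, $2^\kappa=\kappa^{++}$, and:
\begin{enumerate}
\item[(a)] there is a universal linear order of cardinality $\kappa^+$;
\item[(b)] no completion of Peano arithmetic has a universal model of
cardinality $\kappa^+$.
\end{enumerate}
\end{theorem}

\begin{conclusion}\label{conc}
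Let $\mathrm{DLO}$ be the theory of dense linear orders without endpoints,
and let $T$ be a completion of Peano arithmetic.

\noindent 1) In ZFC, $\Univ(T)\subseteq\Univ(\mathrm{DLO})$.

\noindent 2) Relative to a weakly compact cardinal, it is consistent that
$2^{\aleph_0}=\aleph_1$ and
$\aleph_2\in\Univ(\mathrm{DLO})\setminus\Univ(T)$.
\end{conclusion}

\begin{proof}
1) An infinite linear order embeds into a model of $T$ of the same
cardinality, and also into a dense order of that cardinality. Now use
quantifier elimination for $\mathrm{DLO}$.

2) Apply \ref{main} in $L$ with $\kappa=\aleph_1$.
\end{proof}

The difference between the two theories is the following. From the image
of a long chain in a universal model of arithmetic one can read a label at
almost every level of cofinality $\kappa$; this is \S1. Our embeddings of
linear orders also add new long chains, but \S4 shows that these cannot
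carry prescribed labels.

Concerning earlier methods, the plan of adding the intended universal
object generically and then adding embeddings into it comes from Shelah
\cite{Sh175a} and Mekler \cite{Me}; see also \cite{PS}. The closest forcing
construction we know is that of Ben-Neria, Kivim\"aki, Magidor and
V\"a\"an\"anen \cite{BKMV}. They embed wide Aronszajn trees into a generic
one, using side conditions and pairs of conditions with a common residue.
Separating two branches over a common residue goes back to Laver and
Shelah \cite{LS}. We also use Mitchell's strong genericity \cite{Mi}, level
maps in the manner of Baumgartner's club forcing \cite{Ba}, and
Todor\v{c}evi\'c's function $\rho$ from \cite{To}. Our trees have many
cofinal branches, so some branches cannot be separated. Most of \S4 deals
with those.

\begin{notation}
1) A set is \emph{small} when its cardinality is less than $\kappa$.

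\noindent 2) $S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$, and
$\ell g(x)$ is the length of a sequence $x$.

\noindent 3) A condition \emph{extends} another when it is stronger.
\end{notation}

\section{On models of arithmetic}

In this section we work in ZFC, with $\kappa$ regular and
$\lambda=\kappa^+$.

\begin{definition}
A set $\mathcal T\subseteq{}^{\lambda>}2$ \emph{captures}
$P\in{}^\lambda2$ when there are $b\in{}^\lambda2$ and a club
$E\subseteq\lambda$ such that all proper initial segments of $b$ belong to
$\mathcal T$, and $b$ agrees with $P$ on $E\cap S^\lambda_\kappa$.
\end{definition}

\begin{claim}\label{arith}
If a completion $T$ of Peano arithmetic has a universal model of
cardinality $\lambda$, then some $\mathcal T$ of cardinality $\le\lambda$
captures every $P\in{}^\lambda2$.
\end{claim}

\begin{proof}
Let $M$ be universal, with universe $\lambda$. Fix an arithmetical coding
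of the finite structures in the vocabulary $\{\prec,U,R\}$, where $U$ is
unary and $R$ is $4$-place. Each $n\in M$ then codes a structure $M_n$,
whose universe is a subset of $\lambda$.

For $K\subseteq M_n$ define $b_{n,K}\in{}^\lambda2$ as follows:
$b_{n,K}(\delta)=1$ iff $K\cap\delta$ has a $\prec$-least strict upper
bound in $K$, and this bound satisfies $U$. For $t,t'\in M_n$ and
$\gamma<\lambda$ let
\[
J(n,t,t',\gamma)=\{y\in M_n: R(y,t,t',w)\text{ for some }w\in M_n\cap\gamma\}.
\]
Let $\mathcal T$ consist of the proper initial segments of the functions
$b_{n,K}$ with $K$ of this form. Clearly $|\mathcal T|\le\lambda$.

Let $P$ be given. Fix injections $e_\beta:\beta\to\kappa$ for
$\beta<\lambda$, and cofinal sets $C_\gamma\subseteq\gamma$ of order type
$\kappa$ for $\gamma\in S^\lambda_\kappa$. Make $\lambda$ a structure by
letting $\prec$ be the usual order, $U=P^{-1}\{1\}$, and
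\[
R(a,\beta,\gamma,z)\iff \gamma\in S^\lambda_\kappa,\ z<\gamma,\ a<\beta
\text{ and }e_\beta(a)\le\otp(C_\gamma\cap z).
\]
Universal formulas with parameters pass to the finite substructures
containing those parameters. So by compactness and the universality of
$M$, there are $n\in M$ and an embedding $f$ of this structure into $M_n$
preserving all universal formulas.

Let $E$ be the club of $\delta$ such that $f[\delta]\subseteq\delta$, and
every $w\in M_n\cap\delta$ which is $\prec$-below some $f(a)$ is
$\prec$-below $f(a)$ for some $a<\delta$. Fix
$\gamma\in E\cap S^\lambda_\kappa$, and let
$J_\beta=J(n,f(\beta),f(\gamma),\gamma)$ and
$J=\bigcup_{\beta<\lambda}J_\beta$. Then:
\begin{enumerate}
\item[$(*)_1$] $y\in J_\beta$ iff $R(y,f(\beta),f(\gamma),f(z))$ for some
$z<\gamma$.
\end{enumerate}
[Why? A witness $w$ is $\prec f(\gamma)$, hence $\prec f(z)$ for some
$z<\gamma$, and $R$ is monotone in its last argument below $f(\gamma)$.
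Conversely, $f(z)<\gamma$ for $z<\gamma$.]
\begin{enumerate}
\item[$(*)_2$] $f[\lambda]\subseteq J$ and
$J_\beta=\{y\in J:y\prec f(\beta)\}$.
\item[$(*)_3$] If $\delta\in S^\lambda_\kappa$, each member of $J_\delta$
is $\prec f(a)$ for some $a<\delta$.
\end{enumerate}
[Why? The sets $D(\beta,z)=\{a:R(a,\beta,\gamma,z)\}$, for $z<\gamma$, are
small and increase to $\beta$. So for $\beta<\beta'$ and $z<\gamma$ there
is $z'<\gamma$ with $D(\beta,z)\subseteq D(\beta',z')\cap\beta$ and
$D(\beta',z)\cap\beta\subseteq D(\beta,z')$. Also $D(\delta,z)$ is bounded
in $\delta$. These are universal statements with parameters, so $(*)_1$
gives the result.]

Put $b=b_{n,J}$. Given $\zeta<\lambda$, choose $\beta$ with
$J\cap\zeta\subseteq J_\beta$. By $(*)_2$,
$b\rest\zeta=b_{n,J_{\beta+1}}\rest\zeta\in\mathcal T$. If
$\delta\in E\cap S^\lambda_\kappa$, then $f[\delta]$ is $\prec$-cofinal in
$J\cap\delta$. By $(*)_2$ and $(*)_3$, its least strict upper bound in $J$
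is $f(\delta)$. Hence $b(\delta)=P(\delta)$.
\end{proof}

\section{Forests and schemes}

From now on we assume the hypotheses of \ref{main}. We quote the following
consequence of $\square_\lambda$; see \cite[\S7.3]{To}.

\begin{fact}
There is $\rho:[\lambda^+]^2\to\lambda$ such that for
$\gamma<\beta<\alpha$,
\[
\rho(\gamma,\alpha)\le\max\{\rho(\gamma,\beta),\rho(\beta,\alpha)\},\qquad
\rho(\gamma,\beta)\le\max\{\rho(\gamma,\alpha),\rho(\beta,\alpha)\},
\]
and $|\{\beta<\alpha:\rho(\beta,\alpha)\le\xi\}|\le|\xi|+\aleph_0$ for all
$\xi<\lambda$.
\end{fact}

For $\alpha<\lambda^+$ and $\xi\le\lambda$ let
$Y(\alpha,\xi)=\{\beta<\alpha:\rho(\beta,\alpha)<\xi\}$. For $\xi<\lambda$
let $\eta_\alpha(\xi)=\otp Y(\alpha,\xi)$. Thus
\begin{equation}\label{coh}
\beta\in Y(\alpha,\xi)\ \Longrightarrow\
Y(\beta,\xi)=Y(\alpha,\xi)\cap\beta,\ \text{ and }\
\eta_\beta(\xi)<\eta_\alpha(\xi)\text{ if }\xi<\lambda.
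\end{equation}
A \emph{station} is an additively indecomposable ordinal $\le\lambda$ of
cofinality $\ge\kappa$.

\begin{definition}
1) A \emph{node} is a triple $t=(\eta_t,k_t,i_t)$, where
$\eta_t=\eta_\beta\rest(\xi+1)$ for some $\beta<\lambda^+$ and
$\xi<\lambda$, and where $k_t\le\xi+1$ and $i_t<\kappa$. Its \emph{level}
is $|t|=\xi$. Let $s\lhd t$ mean that $\eta_s\subseteq\eta_t$ and
$|s|<k_t$. This relation is transitive.

\noindent 2) A \emph{branching order} is a set with disjoint relations
$\below_0,\below_1$ whose union $\below$ is a strict partial order, such
that the predecessors of each point form a chain and
$s\below_i t\below t'$ implies $s\below_i t'$. We say that $v$
\emph{separates} $s$ and $t$ when $v\below_i s$ and $v\below_{1-i}t$ for
some $i$.

\noindent 3) A \emph{forest} is a branching order on a small set of nodes
in which $s\below t$ implies $s\lhd t$. A forest \emph{extends} another
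when it includes its set of nodes and both its relations.
\end{definition}

An extension may make incomparable nodes comparable, but it cannot do this
to separated nodes.

\begin{observation}\label{glue}
Let $F_1,F_2$ be forests. Assume $F_1\cap F_2$ is downward closed in
$F_2$, and $F_1$ extends the restriction of $F_2$ to this set. Then they
have a common extension on $F_1\cup F_2$. We call forming it
\emph{gluing}.
\end{observation}

\begin{proof}
Keep both structures. For $t\in F_2\setminus F_1$, add $s\below_i t$
whenever $s\below_i v$ in $F_1$ and $v\below t$ in $F_2$ for some $v$.
\end{proof}

\begin{definition}
A \emph{skeleton} consists of a small branching order $A$, a small set
$O\subseteq\lambda$ and functions $h,o:A\to O$, such that:
\begin{enumerate}
\item[(a)] any two incomparable members of $A$ are separated;
\item[(b)] $h(x)\le o(x)$, and $y\below x$ implies $o(y)<h(x)$;
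\item[(c)] if $a\in O$ and $a<h(x)$, then $o(y)\ge a$ for some
$y\below x$.
\end{enumerate}
The \emph{address} of $x$ is $\pi(x)=\{(y,i):y\below_i x\}$. A
\emph{route} is a set $C\subseteq A\times2$ such that $(y,i)\in C$ implies
$\pi(y)\subseteq C$, and for distinct $(y,i),(y',i')\in C$ either
$(y,i)\in\pi(y')$ or $(y',i')\in\pi(y)$.
\end{definition}

By (a), distinct members of $A$ have distinct addresses. Looking at the
first difference between two routes $C,C'$, we get the following. If
$C\subsetneq C'$, the first $(y,i)\in C'\setminus C$ has $\pi(y)=C$. If
neither includes the other, then for some $y$ one contains $(y,0)$ and the
other $(y,1)$.

\begin{definition}\label{scheme}
1) A \emph{$\beta$-scheme} $\ba$ consists of a skeleton $(A,O)$, a function
$\varphi:O\to\lambda$, a set of stations in $O$ called \emph{marked}, a
forest $N$, and an injection $f:A\to N$. The nodes $f(x)$ are
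\emph{images}. The other nodes $s$ are \emph{dummies}, and each has a given
direction $d(s)\in\{0,1\}$.

Let $\psi(a)=a$ for marked $a$, and $\psi(a)=\varphi(a)+1$ otherwise. The
address of $t\in N$ is the route $\pi(t)=\{(y,i):f(y)\below_i t\}$. The
\emph{rank} of $f(x)$, and of $x$, is $o(x)$. The rank of a dummy $s$ is
$\rk(s)=\sup\{o(y)+1:(y,i)\in\pi(s)\}$. We require:
\begin{enumerate}
\item[(a)] $a\le\varphi(a)$, and $a<a'$ implies $\varphi(a)<\psi(a')$;
\item[(b)] $\eta_t\subseteq\eta_\beta$ for $t\in N$; the map $f$ preserves
$\below_0$ and $\below_1$; and $|f(x)|=\varphi(o(x))$,
$k_{f(x)}=\psi(h(x))$;
\item[(c)] any two incomparable nodes are separated by an image, and if
$s\below t$ with $s$ a dummy, then $s\below_{d(s)}t$;
\item[(d)] if $s$ is a dummy and $\rk(s)\le a\in O$, then $|s|<\psi(a)$.
\end{enumerate}

\noindent 2) A scheme $\ba'$ \emph{extends} $\ba$ when it extends all its
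data, the same ordinals of $O$ are marked in both, and every dummy of $\ba$
remains a dummy, whose new address is the downward closure of the old one.

\noindent 3) For limit $\theta$, the scheme $\ba^{<\theta}$ results from
deleting the members of $A$ and $N$ of rank $\ge\theta$. The \emph{frame}
of $\ba$ results from deleting all of $A$ and $N$. Both keep $O$, $\varphi$
and the marks.

\noindent 4) A scheme \emph{lies in} a forest $F$ when $F$ extends $N$.
\end{definition}

By (c), a forest in which $\ba$ lies adds no relation among the nodes of
$\ba$. Note also that $\varphi$ and $\psi$ are weakly increasing.

\begin{observation}\label{order}
1) If $s$ is a dummy and $s\below t$, then $\pi(s)\subseteq\pi(t)$. The
converse holds unless $t$ is a dummy with the same address. Dummies with
the same address form a chain.

\noindent 2) For limit $\theta$, nodes of rank $\ge\theta$ have level
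$\ge\theta$. If $\theta$ is marked, nodes of rank $<\theta$ have level
$<\theta$.
\end{observation}

\begin{proof}
1) If $\pi(s)\subseteq\pi(t)$, no image separates $s$ and $t$, so they are
comparable. If $t\below s$, the addresses are equal and $t$ is not an
image.

2) By \ref{scheme}(1)(a),(b),(d).
\end{proof}

\begin{claim}\label{complete}
Let $\ba$ lie in $F$. Adding as dummies all the missing $F$-predecessors
of its nodes gives a scheme extending $\ba$. We call it the
\emph{completion} of $\ba$ in $F$.
\end{claim}

\begin{proof}
Let $s$ be a new dummy. It cannot separate two old nodes, since a pair is
separated by at most one node. This determines $d(s)$. If two nodes of the
enlarged set are incomparable, take old nodes above or equal to them. The
image separating these also separates the given two.

It remains to check (d). If some image is above $s$, take such an $f(x)$
with $o(x)$ least. Then $\pi(s)=\pi(x)$. If $\rk(s)\le a\in O$, clause (c)
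for skeletons gives $h(x)\le a$. Hence $|s|<k_{f(x)}\le\psi(a)$. If no
image is above $s$, then $s$ is below an old dummy with the same address,
and inherits (d) from it.
\end{proof}

\begin{claim}\label{build}
Let $\ba$ be a $\beta$-scheme which lies in $F$ and is downward closed
there. Let $(A',O')$ be a skeleton extending that of $\ba$.

\noindent 1) There is a scheme $\ba'$ extending $\ba$, with skeleton
$(A',O')$, lying in an extension of $F$.

\noindent 2) We can have $\ba'$ extend also a given $\beta$-scheme $\bb$,
provided that for some limit $\theta$:
\begin{enumerate}
\item[(a)] $(A',O')$ extends the skeleton of $\bb$;
\item[(b)] $\ba=\ba^{<\theta}$ extends $\bb^{<\theta}$, and
$O^{\ba}\setminus O^{\bb}\subseteq\theta$;
\item[(c)] no node of $\bb$ of rank $\ge\theta$ belongs to $F$.
\end{enumerate}

\noindent 3) The other new nodes can avoid any given small set. If all
the given ordinals are below a station, so are the new ones.
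\end{claim}

\begin{proof}
We prove (2); for (1) ignore $\bb$. Keep the images and dummies of both
schemes. For $a\in O'\setminus O^{\ba}$, leave $a$ unmarked and put
\[
\varphi(a)=\sup\big(\{a\}\cup\{\varphi(a'):a'\in O^{\ba}\cap a\}\cup
\{|s|:s\text{ a dummy},\ \rk(s)\le a\}\big).
\]
Clauses (a) and (d) of \ref{scheme}(1) hold. Here we use that marked
ordinals have cofinality $\ge\kappa$. For the dummies of $\bb$ of rank
$\ge\theta$ we also use assumption (b). For each member of $A'$ which has
no image yet, choose an unused node as prescribed by \ref{scheme}(1)(b).

Give each image the address of its preimage in $A'$. Give each dummy the
downward closure of its old address. Let $f(y)\below_i t$ iff
$(y,i)\in\pi(t)$. For a dummy $s$ let $s\below_{d(s)}t$ iff
$\pi(s)\subseteq\pi(t)$, except that dummies with the same address keep
their old order. Such dummies have the same rank, so they come from a
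common old scheme.

By the remarks on routes, this is a branching order satisfying
\ref{scheme}(1)(c). By \ref{order}(1) it extends both old orders. We check
that $\below$ implies $\lhd$. For two images, use $o(y)<h(x)$. For a dummy
$s$ below $f(x)$, use $\rk(s)\le h(x)$. An image below a dummy is below or
equal to one of the dummy's old predecessors. Two comparable dummies with
different addresses have an image between them.

Finally glue this forest to $F$. Part (3) is clear from the construction.
\end{proof}

\section{The class of linear orders}

Let $\Sigma$ denote, in any extension, the tree of those
$x\in{}^{\lambda>}2$ which vanish on $[\delta,\delta^+)$ for every
inaccessible $\delta<\lambda$. Inaccessibility and successors are computed
in the ground model $V$. We let $y\below_i x$ mean that
$y{}^\frown\langle i\rangle$ is an initial segment of $x$. Coordinate
$\beta$ of the forcing will embed the tree $\Sigma$ of the $\beta$-th
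intermediate model into one generic forest.

Definitions \ref{forcing} and \ref{source} and Claim \ref{amalg} form a
simultaneous induction. The definition of $\bbP_\alpha$ uses \ref{source}
for $\beta<\alpha$, and \ref{source} for $\beta$ uses \ref{amalg} for
$\beta$.

\begin{definition}\label{forcing}
1) For $\alpha\le\lambda^+$, a condition in $\bbP_\alpha$ is
$p=(F,\langle\ba_\gamma:\gamma<\alpha\rangle,g)$, where:
\begin{enumerate}
\item[(a)] $F$ is a forest and $\ba_\gamma$ is a $\gamma$-scheme lying in
$F$;
\item[(b)] only a small number of the schemes have nodes; the set of all
arguments and values of the functions $\varphi_\gamma$ is small; and each
ordinal $a$ belongs to $O_\gamma$ for at most $|a|+\kappa$ coordinates
$\gamma$;
\item[(c)] $g$ is a small partial function on
$\alpha\times\lambda\times\kappa$ with $g(\gamma,\xi,i)\le\xi$;
\item[(d)] for each $\gamma<\alpha$, the restriction $p\rest\gamma$ belongs
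to $\bbP_\gamma$ and confirms the skeleton of $\ba_\gamma$ in the sense of
\ref{source}(2).
\end{enumerate}
The restriction keeps all of $F$. Extension is componentwise. By adding
empty schemes we regard $\bbP_\beta$ as a subset of $\bbP_\alpha$ for
$\beta<\alpha$. Let $\bbP=\bbP_{\lambda^+}$.

\noindent 2) For $\alpha<\lambda^+$ and a station $\eps$, let
$\bbP_{\alpha,\eps}$ consist of the $p\in\bbP_\alpha$ which use only
coordinates in $Y(\alpha,\eps)$ and all of whose ordinals are $<\eps$. By
the \emph{ordinals} of $p$ we mean the levels of its nodes, the arguments
and values of the $\varphi_\gamma$, and the $\xi$ occurring in the domain
of $g$. So $\bbP_{\alpha,\lambda}=\bbP_\alpha$.

\noindent 3) For a station $\eps<\lambda$, we say $p$ is \emph{attached at}
$(\beta,\eps)$ when $\eps$ is marked in $\ba_\gamma$ for all
$\gamma\in Y(\beta,\eps)$. Its \emph{trace} $p|(\beta,\eps)$ then results
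from deleting the coordinates outside $Y(\beta,\eps)$ and everything of
level, rank or ordinal argument $\ge\eps$.

\noindent 4) We call $p$ \emph{complete} when each of its schemes is
downward closed in $F$.
\end{definition}

\begin{definition}\label{source}
1) Let $H\subseteq\bbP_{\beta,\eps^*}$ be generic. A station $\eps<\lambda$
is \emph{available} when $\eps=\eps^*$, or when $\eps<\eps^*$ and some
member of $H$ is attached at $(\beta,\eps)$. By \ref{amalg},
$H_\eps=H\cap\bbP_{\beta,\eps}$ is then generic.

A \emph{$\beta$-source} is an $x\in\Sigma$ such that $x\in V[H_\eps]$ and
$\ell g(x)\le\eps$ for some available $\eps$. The least such $\eps$ is its
\emph{base}. Put
\[
o(x)=\eps+\ell g(x),\qquad h(x)=\sup\{o(y)+1:y\below x\}.
\]
The \emph{code} of $x$ is $(\eps,\ell g(x),\sigma)$, where $\sigma$ is the
first nice $\bbP_{\beta,\eps}$-name with value $x$, in a fixed
well-ordering from $V$.

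\noindent 2) Let $(A,O)$ be a skeleton whose members are triples of this
form, with $o$ given by the same formula. We say $p\in\bbP_\beta$
\emph{confirms} it when the following holds for each base $\eps$ occurring
in $A$. The condition $p$ is attached at $(\beta,\eps)$. Moreover,
$p|(\beta,\eps)$ forces in $\bbP_{\beta,\eps}$ that the members of $A$ of
base $\le\eps$ are codes of sources, and that $\below_0,\below_1$ and $h$
on them are the true ones.
\end{definition}

We identify sources with their codes. Initial segments of sources are
sources, and $o$ increases strictly along them. A source of base $\eps$
has rank in $[\eps,\eps\cdot2]$. The sources of base $\le\eps$, with their
codes and structure, depend only on $H_\eps$.

\begin{observation}\label{basic}
1) The trace $p|(\beta,\eps)$ belongs to $\bbP_{\beta,\eps}$, and $p$
extends it. Taking traces preserves extension. Hence confirmation is
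preserved under extension.

\noindent 2) Each $\bbP_{\alpha,\eps}$ is $({<}\kappa)$-closed, with unions
as bounds. Each condition has a completion, obtained by \ref{complete}.
The union of a short chain of complete conditions is complete.

\noindent 3) If $p\in\bbP_{\alpha,\eps}$, $\beta\in Y(\alpha,\eps)$, and
$u\in\bbP_{\beta,\eps}$ extends $p\rest\beta$, then $p\cup u$ is a
condition in $\bbP_{\alpha,\eps}$. So $\bbP_{\beta,\eps}$ is a complete
suborder of $\bbP_{\alpha,\eps}$.

\noindent 4) If all ordinals of $p$ are below a station $\eps<\lambda$, we
can attach $p$ at $(\beta,\eps)$ by adding marks, with
$\varphi_\gamma(\eps)=\eps$.

\noindent 5) Suppose $p$ is attached at $(\beta,\eps)$, and its schemes at
$Y(\beta,\eps)$ have no nodes of rank $\ge\eps$. Then every
$u\in\bbP_{\beta,\eps}$ extending $p|(\beta,\eps)$ has a common extension
with $p$, their \emph{join}. To form it, glue the forests and unite the
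functions $g$. At $\gamma\in Y(\beta,\eps)$ use the scheme of $u$, together
with the part of the frame of $p$ from $\eps$ on. Keep the other schemes
of $p$.
\end{observation}

\begin{proof}
The requirements on schemes follow from \ref{order}(2) and \ref{complete}.
Clause \ref{forcing}(1)(d) is checked by induction on the coordinate. By
\eqref{coh}, each trace it mentions is unchanged or is replaced by an
extension.
\end{proof}

\begin{claim}\label{amalg}
Let $\delta<\eps^*$ be stations. Let $q\in\bbP_{\alpha,\eps^*}$ be complete
and attached at $(\alpha,\delta)$. Then every $r\in\bbP_{\alpha,\delta}$
extending $q|(\alpha,\delta)$ has a common extension with $q$ in
$\bbP_{\alpha,\eps^*}$.
\end{claim}

Thus $q$ forces that the generic filter meets $\bbP_{\alpha,\delta}$ in a
generic filter. Moreover, any statement about the latter which $q$ forces
is already forced by $q|(\alpha,\delta)$. Before the proof we record what
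this gives at an earlier coordinate.

\begin{claim}\label{decide}
Assume \ref{amalg} holds for $\beta$. Let $u\in\bbP_{\beta,\eps}$, and
suppose we are given a small set of names for sources and a small set of
ordinals. Then some extension $u'\in\bbP_{\beta,\eps}$ forces that a
particular skeleton contains the given sources and ordinals and has the
true structure. Moreover, $u'$ confirms its part of base $<\eps$.
\end{claim}

\begin{proof}
In the generic extension, close the given sets under meets, under $h$ and
$o$, and under witnesses for clause (c) of a skeleton. Only initial
segments of the given sources are added. The result is small, so it lies
in $V$. Choose a complete condition in the generic filter which decides
it and is attached at all its bases below $\eps$. Now use \ref{amalg}.
\end{proof}

\begin{proof}[Proof of \ref{amalg}]
We add the nodes of $q$ to $r$ in increasing order of rank. By induction
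on the additively indecomposable $\theta\ge\delta$ we choose stronger and
stronger conditions $s\in\bbP_{\alpha,\eps^*}$ extending $r$. We also
choose increasing sets $Z\subseteq Y(\alpha,\theta)$ of \emph{active}
coordinates. At stage $\theta$ we require:
\begin{enumerate}
\item[(i)] $g^q\subseteq g^s$, and for $\gamma\notin Z$ the scheme
$\ba^s_\gamma$ is the frame of $\ba^q_\gamma$;
\item[(ii)] for $\gamma\in Z$, the scheme $\ba^s_\gamma$ extends
$(\ba^q_\gamma)^{<\theta}$, has no nodes of rank $\ge\theta$, and satisfies
$O^s_\gamma\setminus O^q_\gamma\subseteq\theta$;
\item[(iii)] $F^s\cap F^q$ is downward closed in $F^q$, and $F^s$ extends
$F^q$ on it; each of its nodes has level $<\theta$ or belongs to
$(\ba^q_\gamma)^{<\theta}$ for some $\gamma\in Z$.
\end{enumerate}
These imply:
\begin{enumerate}
\item[$(*)$] if $\gamma\in Z$, a node of $\ba^q_\gamma$ of rank $\ge\theta$
belongs neither to $\ba^q_{\gamma'}$ for another $\gamma'\in Z$, nor to
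$F^s$.
\end{enumerate}
[Why? Its level is $\ge\theta$, and
$\eta_\gamma(\theta)\ne\eta_{\gamma'}(\theta)$ by \eqref{coh}. Now use
(iii).]

For $\theta=\delta$ let $Z=Y(\alpha,\delta)$. Take $g^q$, the part of $F^q$
below level $\delta$, the schemes $(\ba^q_\gamma)^{<\delta}$ for
$\gamma\in Z$, and the frames of the other schemes. Join this condition
with $r$.

At limit stages take unions. We change $s$ only when $q$ has a node of
rank in $[\theta,\theta\cdot\omega)$, so the unions are conditions. The
passage from $\theta$ to $\theta\cdot\omega$ has three steps. The first
two are skipped if no active scheme of $q$ has a source of base $\theta$.

\step{A} Let $\Gamma$ be the set of active coordinates at which $q$ has a
source of base $\theta$. Let $\beta^*$ be the least member of
$Y(\alpha,\theta)\cup\{\alpha\}$ which is $\ge$ every member of $\Gamma$.
By \eqref{coh}, $Y(\beta^*,\theta)=\bigcup_{\beta\in\Gamma}Y(\beta,\theta)$.
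Hence $q$ and $s$ are attached at $(\beta^*,\theta)$.

Glue to $F^s$ the part of $F^q$ below level $\theta$. Make each
$\gamma\in Y(\beta^*,\theta)\setminus Z$ active, with scheme
$(\ba^q_\gamma)^{<\theta}$. By induction on the coordinate, the new
skeletons are confirmed, since the relevant traces of $s$ extend those of
$q$. Clauses (i)--(iii) still hold, and $s|(\beta^*,\theta)$ extends
$q|(\beta^*,\theta)$. Enlarge $\Gamma$ by the newly active coordinates
having a source of base $\theta$ in $q$.

\step{B} We choose $u\in\bbP_{\beta^*,\theta}$ extending
$s|(\beta^*,\theta)$, and a skeleton for each $\beta\in\Gamma$. This
skeleton is to include:
\begin{itemize}
\item the sources of $\ba^q_\beta$ of base $\le\theta$;
\item the skeleton of $\ba^s_\beta$;
\item the skeleton of $\ba^u_\beta$, if $\beta<\beta^*$.
\end{itemize}
We want $u\rest\beta$ to stand to it as $u'$ does in \ref{decide}, with
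$\eps=\theta$. For this apply \ref{decide} and \ref{basic}(3) to each
$\beta\in\Gamma$ in turn, and repeat $\omega$ times. The repetition is
needed because treating one coordinate may enlarge the skeletons of $u$ at
earlier ones.

Replace $s$ by its join with $u$. Clauses (i)--(iii) persist, and $s$ now
confirms all the chosen skeletons. Their new ordinals are
$<\theta\cdot\omega$.

\step{C} Treat in turn each active $\beta$ at which $q$ has nodes of rank
in $[\theta,\theta\cdot\omega)$. Complete $\ba^s_\beta$; this adds no node
of rank $\ge\theta$. Then apply \ref{build}(2) with
$\bb=(\ba^q_\beta)^{<\theta\cdot\omega}$. Use the skeleton from Step B if
$\beta\in\Gamma$, and the present skeleton otherwise. Choose all other new
nodes outside $F^q$.

The hypotheses of \ref{build}(2) hold by (ii) and $(*)$. As $q$ is
complete, the nodes of $\bb$ form a downward closed subset of $F^q$. So
(i)--(iii) hold at $\theta\cdot\omega$.

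\medskip
Stop when all ranks of $q$ have been passed. Glue $F^q$ to $F^s$, and at
the inactive coordinates use the schemes of $q$. By induction on the
coordinate, the result is a condition extending $q$ and $r$. By
\ref{build}(3) it lies in $\bbP_{\alpha,\eps^*}$.
\end{proof}

\begin{claim}\label{dense}
Let $p\in\bbP_{\alpha,\eps^*}$ be attached at $(\beta,\eps)$, where
$\beta\in Y(\alpha,\eps^*)$ and $\eps<\eps^*$. Suppose $p|(\beta,\eps)$
forces that the $\bbP_{\beta,\eps}$-name $\sigma$ is a member of $\Sigma$
of length $\le\eps$. Then some extension of $p$ in $\bbP_{\alpha,\eps^*}$
has a source $x$ in its $\beta$-skeleton such that its trace at
$(\beta,\eps)$ forces $x=\sigma$.
\end{claim}

\begin{proof}
Apply \ref{decide} in $\bbP_{\beta,\eps^*}$ to $\sigma$ and the
$\beta$-skeleton of $p$, taking the resulting condition complete. Then use
\ref{basic}(3), \ref{complete} and \ref{build}(1).
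\end{proof}

Let $G\subseteq\bbP$ be generic, and let $G_\beta=G\cap\bbP_\beta$.

\begin{conclusion}\label{universal}
The forcing $\bbP$ is $({<}\kappa)$-closed and $\lambda^+$-c.c. In $V[G]$
we have $\kappa^{<\kappa}=\kappa$, $\lambda=\kappa^+$ and
$2^\kappa=\lambda^+$, and there is a universal linear order of cardinality
$\lambda$.
\end{conclusion}

\begin{proof}
By induction, $|\bbP_{\alpha,\eps}|<\lambda$ for $\eps<\lambda$. Each
condition uses fewer than $\lambda$ coordinates. So
$|\bbP_\alpha|=\lambda$ for $\alpha<\lambda^+$, and $\bbP$ is the union of
these forcings. Given $\langle p_\alpha:\alpha<\lambda^+\rangle$, Fodor's
lemma on the ordinals of cofinality $\lambda$ gives $\alpha<\alpha'$ with
$p_\alpha\in\bbP_{\alpha'}$ and
$p_\alpha\rest\alpha=p_{\alpha'}\rest\alpha'$. Their union is a condition.
This proves the chain condition. Hence every subset of $\lambda$ in $V[G]$
lies in some $V[G_\alpha]$.

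Let $\chi$ be large and regular, and let $X\prec H(\chi)$ contain $\alpha$
and the construction. Suppose $X\cap\lambda=\delta$ is inaccessible. Then
\begin{equation}\label{model}
X\cap\alpha=Y(\alpha,\delta),\qquad
X\cap\bbP_\alpha=\bigcup_{\eps<\delta}\bbP_{\alpha,\eps}=\bbP_{\alpha,\delta}.
\end{equation}
Every member of $X\cap\bbP_\alpha$ can be attached at $(\alpha,\delta)$.
By \ref{amalg}, the result is strongly $X$-generic: it forces that the
generic filter meets $X\cap\bbP_\alpha$ in a $V$-generic filter. So
$\lambda$ is preserved. For the same reason, every member of $\Sigma$ in
$V[G_\alpha]$ is an $\alpha$-source. The components $g$ collapse the
ordinals below $\lambda$ to $\kappa$ and add $\lambda^+$ subsets of
$\kappa$. The remaining arithmetic follows by counting names.

The union of the forests in $G$ is a branching order on $\lambda$ nodes.
Put $s\prec t$ when $v\below_0s$ and $v\below_1t$ for some $v$. This
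relation is irreflexive. It is also transitive: witnesses for $s\prec t$
and $t\prec t'$ are distinct predecessors of $t$, and the lower one
witnesses $s\prec t'$. Extend $\prec$ to a linear order $L^*$.

Let $L=(\lambda,<_L)$ be a linear order, say in $V[G_\beta]$. Fix an
increasing sequence of $\lambda$ disjoint pairs of coordinates at which
members of $\Sigma$ need not vanish. For $a<\lambda$ define
$x_a\in\Sigma$ as follows. For each $\xi\le a$, write $00$, $01$ or $11$
in the $\xi$-th pair, according as $a<_L\xi$, $a=\xi$ or $a>_L\xi$. Write
$0$ at all other coordinates up to the $a$-th pair. If $a<_La'$, then
$x_a$ and $x_{a'}$ differ, and at their first difference $x_a$ has $0$.

By \ref{dense}, the union $f_\beta$ of the maps $f$ at coordinate $\beta$
is defined on all $\beta$-sources. It preserves $\below_0$ and $\below_1$.
So $a\mapsto f_\beta(x_a)$ embeds $L$ into $L^*$.
\end{proof}

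\section{On the new branches}

Fix $\alpha_0<\lambda^+$, and let $g$ be the union of the last components
of the conditions in $G$. Define $P\in{}^\lambda2$ by
\[
P(\delta)=1\iff g(\alpha_0,\delta^+,0)=0,
\]
where $\delta^+$ is computed in $V$. Conditions in $\bbP_{\alpha_0}$, and
conditions in any $\bbP_{\alpha,\delta^+}$, say nothing about $P(\delta)$.

\begin{theorem}\label{branch}
In $V[G]$, no $\mathcal T\in V[G_{\alpha_0}]$ captures $P$.
\end{theorem}

\begin{proof}
Suppose a branch $b$ witnesses that $P$ is captured. In Steps A--D we show
that, below some condition, $b$ is determined by $G_{\alpha_0}$ and the
images of a small number of branches of the source trees. In Steps E and F
we arrange these images so that they decide $b(\delta)$ while $P(\delta)$
is still free.

\step{A} \emph{A Mahlo level.} Let $\alpha>\alpha_0$. Suppose
$p^*\in\bbP_\alpha$ forces that all proper initial segments of $\dot b$
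lie in $V[G_{\alpha_0}]$, that $\dot E$ is a club, and that $\dot b$ agrees
with $\dot P$ on $\dot E\cap S^\lambda_\kappa$. Choose $X\prec H(\chi)$
containing all these objects, with $\mu=X\cap\lambda$ Mahlo. Let
$\bbQ=\bbP_{\alpha,\mu}$. Unless we say otherwise, traces are taken at
$\mu$.

By \eqref{model}, below a condition attached at $(\alpha,\mu)$ we may
regard $\dot b\rest\mu$ and $\dot E\cap\mu$ as $\bbQ$-names. Choose such a
condition $q$ extending $p^*$, and a $\bbP_{\alpha_0}$-name $\dot y$, with
$q\Vdash\dot b\rest\mu=\dot y$.

\step{B} \emph{Separating as much as possible.} Two complete extensions of
$q$ with the same trace are called \emph{twins}.
\begin{enumerate}
\item[$(*)_1$] Complete extensions of $q$ with compatible traces can be
extended to twins.
\end{enumerate}
[Why? By \ref{amalg}, alternately extend each one to a complete condition
whose trace extends the trace of the other. Take unions after $\omega$
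rounds.]

An \emph{entry} of a condition is a minimal source of rank $\ge\mu$ in one
of its skeletons at a coordinate in $Y(\alpha,\mu)$. Since $\mu$ is marked,
clause (c) for skeletons gives $h(x)\le\mu$ for an entry $x$. So $x$ stays
an entry in all extensions, and all predecessors of its image have level
$<\mu$. Its address is a route in the skeleton of the trace.
\begin{enumerate}
\item[$(*)_2$] If entries of two twins at the same coordinate have
different addresses, then for some $y$ one address contains $(y,0)$ and the
other $(y,1)$.
\end{enumerate}
[Why? Otherwise one address is properly included in the other. The next
member of the longer one is then a source of rank $<\mu$ with the same
address as an entry. This is impossible in a skeleton.]

Call such a pair of entries \emph{inseparable} when their addresses are
equal in all twins extending the given ones. Using closure and $\omega$
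rounds of bookkeeping, choose twins $q^0,q^1$ in which any two entries at
the same coordinate with the same address are inseparable. Let $r_0$ be
their trace. List the inseparable pairs at coordinates $\ge\alpha_0$ as
$\langle(x^0_m,x^1_m):m\in I\rangle$. Let $\beta_m$ be the coordinate of
the $m$-th pair, and let $t^k_m$ be the image of $x^k_m$ in $q^k$.
\begin{enumerate}
\item[$(*)_3$] There is a $\bbQ$-name $\dot c_m$ such that
$q^k\Vdash x^k_m=\dot c_m$ for $k=0,1$. Moreover, $r_0$ forces
$\ell g(\dot c_m)=\mu$.
\end{enumerate}
[Why? Suppose complete extensions of $q^k$ and $q^{1-k}$ with compatible
traces force $x^k_m(\xi)=i$ and the negation of $x^{1-k}_m(\xi)=i$,
respectively. Extend the first so that its trace extends both traces and
its skeleton contains $x^k_m\rest\xi$. Then $(*)_1$ gives twins in which
the two addresses differ, a contradiction. So the two sequences are equal
whenever the generic filters agree on $\bbQ$. This gives the name.

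The length is at most $\mu$, as proper initial segments have rank $<\mu$.
Suppose an extension $r\in\bbQ$ of $r_0$ forces it to be some $\xi<\mu$.
Since $\mu$ is Mahlo, there is an inaccessible $\eps<\mu$ with
$r\in\bbP_{\alpha,\eps}$ such that each value of $\dot c_m$ is decided
densely below $r$ in $\bbP_{\alpha,\eps}$. Attach $r$ at $(\alpha,\eps)$
and amalgamate with $q^0$. Then $x^0_m$ is the value of a nice
$\bbP_{\alpha,\eps}$-name, and this name belongs to $X$. By
$X$-genericity $x^0_m$ has rank $<\mu$, a contradiction.]

In particular $h(x^k_m)=\mu$, so the bound $k_t$ equals $\mu$ for
$t=t^k_m$. Define a $\bbQ$-name by
\[
B_m=\{\tau:\tau\below_0f_{\beta_m}(c_m\rest\xi)\text{ for some }\xi<\mu\}.
\]
\begin{enumerate}
\item[$(*)_4$] $q^k$ forces that $\tau\in B_m$ iff $\tau\below_0t^k_m$.
\end{enumerate}
[Why? One direction is clear. If $\tau\below_0t^k_m$, then $\tau$ is a node
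of the $\beta_m$-scheme in some complete condition of the generic filter.
Its address is a small set of initial segments of $c_m$. By
\ref{order}(1), $\tau$ is below $f_{\beta_m}(c_m\rest\xi)$ for all large
$\xi<\mu$.]

\step{C} \emph{Only the inseparable entries matter.} Fix
$\beta\in Y(\alpha,\mu)$ with $\beta\ge\alpha_0$, and let
$I_\beta=\{m\in I:\beta_m\ge\beta\}$. Suppose $\dot z$ is a $\bbQ$-name and
$\dot z^0,\dot z^1$ are $\bbP_\beta$-names for members of ${}^\mu2$, with
$q^k\Vdash\dot z=\dot z^k$.

Call a complete $u\in\bbP_\beta$ extending $q^0\rest\beta$ \emph{pointed}
when there are distinct nodes $\tau_m\notin F^{q^0}$, for $m\in I_\beta$,
such that $\tau_m\below_0t^0_m$ and $\tau_m$ is the immediate predecessor
of $t^0_m$ in $F^u$. Pointed conditions are dense below $q^0\rest\beta$,
since we can insert a new node of sufficiently high level below $\mu$
directly under each $t^0_m$.

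The \emph{clue} of $u$ is $(v,\langle\tau_m:m\in I_\beta\rangle)$, where
$v=u|(\beta,\mu)$. A generic filter on $\bbQ$ \emph{meets} the clue when it
contains $v$ and $\tau_m\in B_m$ for all $m\in I_\beta$.
\begin{enumerate}
\item[$(*)_5$] $r_0$ forces that $\dot z(\xi)=i$ iff the clue of some
pointed condition forcing $\dot z^0(\xi)=i$ is met.
\end{enumerate}
By density, \ref{amalg} and $(*)_4$, the clue of some pointed condition
deciding $\dot z^0(\xi)$ is always met. So it suffices to refute the
following situation: a pointed $u$ forces $\dot z^0(\xi)=i$, while some
extension $r\in\bbQ$ of $r_0$ forces that its clue $(v,\bar\tau)$ is met
and $\dot z(\xi)=1-i$.

Amalgamate $r$ with $q^1$. By $(*)_4$ we get a complete $u^1\in\bbP_\beta$
extending $q^1\rest\beta$ which forces $\dot z^1(\xi)=1-i$, whose trace
$v^1$ extends $v$, and in which $\tau_m\below_0t^1_m$ for $m\in I_\beta$.
Let $s^0$ and $s^1$ be the completions of $q^0\cup u$ and $q^1\cup u^1$.
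Their traces force different values of $\dot z(\xi)$. We reach a
contradiction by showing that these traces are compatible.

Use $v^1$, with its forest, below $\beta$. Consider a coordinate
$\gamma\ge\beta$ in $Y(\alpha,\mu)$. The scheme in the trace of $s^k$ has
the same skeleton and frame as that of $r_0$. Its nodes are those of
$\ba^{r_0}_\gamma$, their predecessors, and the predecessors of the images
of entries. Call one of its dummies \emph{high} when its address is the
address of an entry of $q^k$.

Add the high dummies from both sides to $\ba^{r_0}_\gamma$. We claim that
this is a scheme in $F^{v^1}$. All requirements are inherited from the two
sides, except those concerning a high dummy of $s^0$ together with a high
dummy of $s^1$. If their addresses differ, an image separates them by
$(*)_2$. If their addresses agree, the entries form a pair $m\in I_\beta$.
Every predecessor of $t^0_m$ in $u$ is below or equal to $\tau_m$. Hence it
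is a predecessor of $t^1_m$ in $u^1$, with the same direction. So in this
case both dummies already belong to the scheme of $s^1$.

The completion of this scheme in $F^{v^1}$ extends both given schemes.
Doing this at every such $\gamma$, and retaining $g^{r_0}$, gives a common
extension of the two traces. Confirmation is inherited from $r_0$. This
proves $(*)_5$.

\step{D} \emph{The dependence among the $c_n$ is well founded.} Fix
$n\in I$. Apply Step C with $\beta=\beta_n$, $\dot z=\dot c_n$ and
$\dot z^k=x^k_n$. Let $\eps\ge\mu$ be the base of $x^0_n$. Call
$m\in I_\beta$ \emph{inner} if $|t^0_m|<\eps$, and \emph{outer} otherwise.
Note that $|t^0_m|<|t^0_n|$ for inner $m$. The \emph{short clue} of a
pointed condition is its clue with the outer $\tau_m$ omitted.
\begin{enumerate}
\item[$(*)_6$] $r_0$ forces that $\dot c_n(\xi)=i$ iff the short clue of
some pointed condition forcing $x^0_n(\xi)=i$ is met.
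\end{enumerate}
Otherwise there is a pointed $u$ forcing $x^0_n(\xi)=i$, with clue
$(v,\bar\tau)$, whose short clue can be met while $c_n(\xi)=1-i$.
Amalgamating with $q^0$ gives a complete $u'\in\bbP_\beta$ extending both
$q^0\rest\beta$ and $v$, which forces $x^0_n(\xi)=1-i$, and in which
$\tau_m\below_0t^0_m$ for inner $m$. Let $w=u'|(\beta,\eps)$. It extends
$v$, contains these inner relations, and also forces $x^0_n(\xi)=1-i$.

In $q^0\rest\beta$, insert $\tau_m$ directly under $t^0_m$, with direction
$0$, for each outer $m$. Let $q^+$ be the completion. If
$\gamma\in Y(\beta,\eps)$ and $m$ is outer, then
$\gamma\in Y(\beta_m,\eps)$, so
$\eta_\gamma(\eps)\ne\eta_{\beta_m}(\eps)$. Hence no node of the
$\gamma$-scheme is above or equal to $t^0_m$, and that scheme is unchanged.

So $q^+|(\beta,\eps)$ differs from $q^0|(\beta,\eps)$ only by having each
outer $\tau_m$ above the old predecessors of $t^0_m$. These relations hold
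in $v$. Thus $w$ extends $q^+|(\beta,\eps)$, and \ref{amalg} gives a common
extension $u''$ of $w$ and $q^+$. By $(*)_4$, the condition $q^0\cup u''$
forces that the whole clue of $u$ is met. It also forces $c_n(\xi)=1-i$.
This contradicts $(*)_5$.

\step{E} \emph{Fixing the images below $\delta^+$.} Since $\mu$ is Mahlo,
a closure argument gives an inaccessible $\delta$ with $\kappa<\delta<\mu$
and $r_0\in\bbP_{\alpha,\delta}$, having the following property. For all
$\xi<\delta$ and $n\in I$, densely many conditions below $r_0$ in
$\bbP_{\alpha,\delta}$ force, in $\bbQ$, both of the following:
\begin{itemize}
\item a particular ordinal in $(\xi,\delta)$ belongs to $\dot E$;
\item a particular short clue determining $c_n(\xi)$ is met, where this
clue has $v\in\bbP_{\beta_n,\delta}$ and all $|\tau_m|<\delta$.
\end{itemize}
Call short clues with these bounds \emph{bounded}. Attach $r_0$ at
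$(\alpha,\delta)$. The resulting condition belongs to
$\bbP_{\alpha,\delta^+}$. It forces that $\delta\in\dot E$, and that for
$\xi<\delta$ the bounded short clues suffice in $(*)_6$.

We extend this condition within $\bbP_{\alpha,\delta^+}$ so that, for every
$n\in I$, its $\beta_n$-skeleton contains a source forced in $\bbQ$ to be
$c_n\rest\delta$. We proceed in increasing order of $|t^0_n|$, taking
unions at limits.

Suppose the earlier $m$ have been treated, and let $t'_m$ be the image of
$c_m\rest\delta$. Since $|t'_m|\ge\delta$, the present condition forces
\[
\tau\in B_m\iff\tau\below_0t'_m\qquad\text{for }|\tau|<\delta.
\]
Choose a station $\eps<\delta^+$ above all its ordinals, attach it at
$(\beta_n,\eps)$, and complete it. Whether a bounded short clue for $c_n$
is met now depends only on the generic filter on $\bbP_{\beta_n,\eps}$.
So $c_n\rest\delta$ is forced to be the value of a
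$\bbP_{\beta_n,\eps}$-name. By \ref{basic}(3) and \ref{amalg}, the trace at
$(\beta_n,\eps)$ forces that this value belongs to $\Sigma$ and has length
$\delta$. Now \ref{dense}, with $\eps^*=\delta^+$, gives the required
extension.

Members of $\Sigma$ vanish on $[\delta,\delta^+)$. So for
$\delta\le\xi<\delta^+$, the sequence $c_n\rest\xi$ is $c_n\rest\delta$
followed by zeros. We can therefore add it to the skeleton in the same
way, still within $\bbP_{\alpha,\delta^+}$. After $\omega$ rounds we have
$w\in\bbP_{\alpha,\delta^+}$ and a limit $\zeta<\delta^+$ such that:
\begin{enumerate}
\item[$(*)_7$] all ordinals of $w$ are $<\zeta$, and for each $n\in I$ the
$\beta_n$-skeleton of $w$ contains sources forced to be $c_n\rest\xi$, for
a set of $\xi$ cofinal in $\zeta$.
\end{enumerate}

\step{F} \emph{Choosing $P(\delta)$ last.} Apply $(*)_5$ with
$\beta=\alpha_0$, $\dot z=\dot b\rest\mu$ and $\dot z^0=\dot z^1=\dot y$.
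Choose $w'\in\bbQ$ extending $w$ and forcing that a particular clue
$(v,\langle\tau_n:n\in I\rangle)$, which determines $b(\delta)=i$, is met.
We may assume that $w'$ extends $v$. We may also assume that for each $n$
it has an image $s_n=f_{\beta_n}(c_n\rest\xi_n)$ with $\xi_n>\zeta$ and
$\tau_n\below_0s_n$.

Define $w''$ as follows. Below $\alpha_0$ it is $w'\rest\alpha_0$, with the
whole forest of $w'$. From $\alpha_0$ on it has the schemes and the
function $g$ of $w$, with two changes:
\begin{itemize}
\item each $s_n$ is added to the $\beta_n$-scheme as a dummy, with
direction $0$;
\item $g(\alpha_0,\delta^+,0)$ is defined so that $P(\delta)=1-i$.
\end{itemize}

We check that the enlarged schemes are schemes. Let $t$ be a node of
$\ba^w_{\beta_n}$. By $(*)_7$ this scheme has an image $t^*\below s_n$ of
level greater than $|t|$. Either $t\below t^*$, or an image separates $t$
from $t^*$. So the same holds with $s_n$ in place of $t^*$. If
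$\beta_n=\beta_{n'}$ and $n\ne n'$, then an image of $r_0$ separates $s_n$
from $s_{n'}$, by $(*)_2$. Finally, the dummy $s_n$ has rank $\zeta$, so
\ref{scheme}(1)(d) is vacuous for it. The skeletons from $\alpha_0$ on are
those of $w$, and they remain confirmed. So $w''\in\bbQ$, and it extends
$w$ and $v$.

The address of the dummy $s_n$ follows $c_n$ cofinally up to $\zeta$. By
\ref{order}(1), $w''$ forces $s_n\below f_{\beta_n}(c_n\rest\xi)$ whenever
$\zeta<\xi<\mu$. Hence it forces $\tau_n\in B_n$ for every $n$. So the clue
is met, and $w''$ forces
\[
\delta\in\dot E,\qquad \dot b(\delta)=i,\qquad \dot P(\delta)=1-i.
\]
In the final model $\delta$ has cofinality $\kappa$, since it is regular in
$V$ and the forcing is $({<}\kappa)$-closed. A common extension of $w''$
and $q^0$ therefore contradicts the choice of $p^*$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The cardinal arithmetic and clause (a) hold by \ref{universal}. Suppose a
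completion of Peano arithmetic has a universal model of cardinality
$\lambda$ in $V[G]$. By \ref{arith}, some $\mathcal T$ of cardinality
$\le\lambda$ captures every member of ${}^\lambda2$. By the chain
condition, $\mathcal T\in V[G_{\alpha_0}]$ for some $\alpha_0<\lambda^+$.
This contradicts \ref{branch}.
\end{proof}

\begin{remark}
The only property of arithmetic used in \ref{arith} is that fixed formulas
define, with varying parameters, a copy of every finite structure in the
vocabulary $\{\prec,U,R\}$. So \ref{main}(b) holds for every complete
countable theory with this property, for example for every completion of
ZFC.
\end{remark}

\begin{question}
1) Is a large cardinal necessary for \ref{conc}(2)?

\noindent 2) Can there be a universal linear order in a cardinal above the
continuum in which there is no universal group?
\end{question}

\end{document}
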